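\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\bc}{bc}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\NAE}{NAE}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\k{\mathrm k}
\def\NP{\mathsf{NP}}
\def\coNP{\mathsf{coNP}}

\begin{document}

\title[No combinatorial formula for the stable symbolic depth]{The stable value of depth of symbolic powers of edge ideals has no combinatorial formula}
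\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple graph on $n$ vertices with edge ideal $I(G)\subset S$. Minh, Trung and Vu conjectured a combinatorial formula for $\lim_{s\to\infty}\depth S/I(G)^{(s)}$, which Muta and Terai recently disproved. We prove that it cannot be repaired. Consider finitely many graph invariants, each the optimal value of a linear function of the sizes of vertex and edge sets subject to a monadic second-order condition. We construct pairs of connected Cohen--Macaulay graphs on which all these invariants agree, while the limit is $2$ for one graph and linear in $n$ for the other. We also determine the complexity of the limit: deciding whether it is at most $d$ is $\NP$-complete for $d=1$ and $\Sigma_2^p$-complete for every $d\ge2$, and it is $\Sigma_2^p$-hard to approximate within a factor $n^{1-\varepsilon}$. On the positive side, the conjectured value is always an upper bound, and the depth stays constant once it reaches its limit.
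\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $S=\k[x_1,\ldots,x_n]$ be a polynomial ring over a field $\k$ and let $I\subset S$ be a homogeneous ideal. Brodmann \cite{Br} showed that $\depth S/I^s$ is constant for large $s$. This fails for the symbolic powers $I^{(s)}$, since Nguyen and N.~V.~Trung \cite{NT} realized every eventually periodic positive function as a symbolic depth function. Convergence is restored for squarefree monomial ideals. For these, Hoa, Kimura, Terai and T.~N.~Trung \cite{HKTT} and Varbaro \cite{Va} proved that
\begin{equation}\label{eq_HKTT}
\lim_{s\to\infty}\depth S/I^{(s)}=\min_{s\ge1}\depth S/I^{(s)}=n-\ell_s(I),
\end{equation}
where $\ell_s(I)$ is the symbolic analytic spread. The problem is to read this number off the combinatorics of $I$.

Let $G$ be a simple graph on $\{1,\ldots,n\}$ without isolated vertices, and let $I(G)=(x_ix_j\mid\{i,j\}\in E(G))$ be its edge ideal. We write
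$$\ld(G)=\lim_{s\to\infty}\depth S/I(G)^{(s)}.$$
Two neighboring problems have simple answers. The limit depth of the ordinary powers of $I(G)$ is the number of bipartite components of $G$ \cite{T}, and that of the symbolic powers of the cover ideal of $G$ is $n-1$ minus the ordered matching number \cite{HKTT}.

Minh, T.~N.~Trung and Vu \cite{MTV} proposed an answer of the same kind for $\ld(G)$. For a maximal induced bipartite subgraph $H$ of $G$, let $c$ be the number of components of $H$ containing an edge, let $Z$ be the set of isolated vertices of $H$, and let $b$ be the least number of vertices outside $H$ needed to dominate $Z$. Minimizing over $H$, they defined
$$\bc(G)=\min\,(c+|Z|),\qquad \bc'(G)=\min\,(c+b).$$
A theorem of Hien, Lam and N.~V.~Trung \cite[Theorem 2.4]{HLT} says that $\ld(G)=1$ exactly when $\bc(G)=1$. It is proved in \cite{MTV} that $\ld(G)\le\bc(G)$, and conjectured that $\ld(G)=\bc'(G)$. Muta and Terai \cite{MT} refuted the conjecture: the whisker graph of $K_{p,p,p}$ has $\ld\le2$ and $\bc'=p+1$. This leaves the question of what should replace $\bc'$.

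In this paper we show that nothing of the same kind can. Call a graph invariant $\iota$ \emph{definable} if
\begin{equation}\label{eq_definable}
\iota(G)=\operatorname{opt}\{c_1|X_1|+\cdots+c_h|X_h|\ :\ \theta(X_1,\ldots,X_h)\text{ holds in }G\}.
\end{equation}
Here $\operatorname{opt}$ is $\min$ or $\max$, the $c_i$ are real constants, each $X_i$ is a set of vertices or of edges, and $\theta$ is a formula of counting monadic second-order logic (see Section \ref{sec_pre}). Such formulas can speak of induced subgraphs, matchings, domination, connectivity, bipartiteness, maximality and parity. The independence, domination, matching and induced matching numbers are definable, and so are the number of bipartite components, $\bc$ and $\bc'$.

\begin{thm}\label{thm_definable}
Let $\iota_1,\ldots,\iota_q$ be definable invariants. Then there is a constant $c>0$ such that, for infinitely many $n$, there are graphs $G$ and $G'$ on $n$ vertices with $\iota_j(G)=\iota_j(G')$ for all $j$ and
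$$\ld(G)=2,\qquad \ld(G')\ge cn.$$
Both graphs can be taken connected, $3$-colorable, Cohen--Macaulay, and of pathwidth bounded by an absolute constant.
\end{thm}

Thus no function of finitely many definable invariants equals $\ld(G)$, or even approximates it with error $o(n)$. The value $2$ is the smallest possible, because the condition $\ld(G)=1$ is definable by \cite{HLT}.

One might hope for a formula that also uses ranks of matrices, linear programming, or some other efficient computation. This is addressed by our second theorem, in which $\Sigma_2^p$ denotes the second level of the polynomial hierarchy.

\begin{thm}\label{thm_complexity}
Let the input be a graph $G$ on $n$ vertices.
\begin{enumerate}
\item Deciding whether $\ld(G)=1$ is $\NP$-complete.
\item For each fixed $d\ge2$, deciding whether $\ld(G)\le d$ is $\Sigma_2^p$-complete.
\item For each fixed $0<\varepsilon<1$, it is $\Sigma_2^p$-hard to distinguish $\ld(G)=2$ from $\ld(G)\ge n^{1-\varepsilon}$.
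\end{enumerate}
The hardness in {\rm(2)} and {\rm(3)} holds for connected $3$-colorable Cohen--Macaulay graphs.
\end{thm}

\begin{cor}\label{cor_formula}
Let $f(G)$ be the minimum, or the maximum, of a polynomial-time computable function of $(G,X)$ over all objects $X$ of polynomial size. If $\ld(G)\le f(G)\le n^{1-\varepsilon}\ld(G)$ for some $\varepsilon>0$ and all $G$, then $\NP=\coNP$.
\end{cor}

Part (1) of Theorem \ref{thm_complexity} also shows that the decision problems for $\bc$ and $\bc'$ are $\NP$-complete, which answers a question in \cite[Remark 3.6]{MTV}.

Two predictions of \cite{MTV} do hold for all graphs. One is half of the conjecture. The other was previously proved for $\ld(G)=1$ in \cite[Theorem 3.5]{HLT}.

\begin{thm}\label{thm_positive}
Let $G$ be a graph without isolated vertices.
\begin{enumerate}
\item $\ld(G)\le\bc'(G)$.
\item If $\depth S/I(G)^{(s)}=\ld(G)$, then $\depth S/I(G)^{(s+1)}=\ld(G)$.
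\end{enumerate}
\end{thm}

The proofs of Theorems \ref{thm_definable} and \ref{thm_complexity} use whisker graphs, as does the example of \cite{MT}. For the whisker graph of $H$, the stable value is the least dimension of a face of the stable set polytope of $H$ that meets the open positive orthant. Edges of this polytope obey a simple connectivity criterion \cite{Ch}. We show that its triangular faces can already encode systems of linear equations and quantified Boolean formulas.

Section \ref{sec_pre} collects background. In Section \ref{sec_whisker} we study whisker graphs and set up the encoding. Theorem \ref{thm_definable} is proved in Section \ref{sec_definable}, Theorem \ref{thm_complexity} and its corollary in Section \ref{sec_complexity}, and Theorem \ref{thm_positive} in Section \ref{sec_positive}.

\section{Preliminaries}\label{sec_pre}

All graphs whose edge ideals we consider are finite, simple and without isolated vertices. We write $\m=(x_1,\ldots,x_n)$, and refer to \cite{BH} for depth and affine semigroup rings.

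\subsection{Graphs and polyhedra}
The characteristic vector of a set $A$ of vertices is $\chi_A$. The \emph{whisker graph} $W(H)$ of a graph $H$ is obtained by attaching a new leaf $\bar v$ to each vertex $v$. It is Cohen--Macaulay over every field \cite{Vi}. The \emph{stable set polytope} of $H$ is
$$\STAB(H)=\conv\{\chi_A\mid A\text{ is independent in }H\}.$$

\begin{thm}[{Chv\'atal \cite[Theorem 4.1]{Ch}}]\label{thm_chvatal}
If $H=H_1\cup H_2$ and $H_1\cap H_2$ is a complete graph, then a vector lies in $\STAB(H)$ if and only if its restrictions lie in $\STAB(H_1)$ and $\STAB(H_2)$.
\end{thm}

A nonempty face of a polyhedron in $\RR^n_{\ge0}$ is called \emph{positive} if it lies in no coordinate hyperplane. Equivalently, its relative interior points have all coordinates positive.

\begin{lem}\label{lem_step}
Let $F$ be a nonempty face of a polyhedron $P$. Suppose that a linear function is constant on $F$ and takes a smaller value somewhere on $P$. Then it takes a smaller value on some face $F'\supset F$ with $\dim F'=\dim F+1$.
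\end{lem}
\begin{proof}
Take the cone of directions pointing into $P$ from a relative interior point of $F$. Modulo the directions parallel to $F$, it is generated by its extreme rays, and these correspond to the faces $F'$.
\end{proof}

\subsection{The stable value of depth}
Let
$$P(G)=\conv\{\chi_C\mid C\text{ is a vertex cover of }G\}+\RR^n_{\ge0}.$$
Its vertices correspond to the minimal vertex covers. For $w\in\RR^n_{\ge0}$, put $w(C)=\langle w,\chi_C\rangle$ and let $\tau(w)$ be the least weight $w(C)$ of a vertex cover. The nonempty faces of $P(G)$ are the sets
\begin{equation}\label{eq_face}
P_w=\conv\{\chi_C\mid w(C)=\tau(w)\}+\cone\{e_i\mid w_i=0\}.
\end{equation}

Let $R=\bigoplus_{s\ge0}I(G)^{(s)}T^s$ be the symbolic Rees algebra, so that $\ell_s(I(G))=\dim R/\m R$. For a nonempty face $Q$ of $P(G)$, let $\p_Q\subset R$ be spanned by the monomials $x^aT^s\in R$ such that $\langle a,u\rangle\ne s$ for some $u\in Q$. The next lemma is a dual form of the known description of $\ell_s$ by compact faces of the symbolic polyhedron; see \cite{HN}.

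\begin{lem}\label{lem_polyhedral}
The ideal $\p_Q$ is prime of height $\dim Q+1$. It contains $\m R$ if and only if $Q$ is positive, and every minimal prime of $\m R$ has this form. Consequently, $\ld(G)$ is the least dimension of a positive face of $P(G)$.
\end{lem}
\begin{proof}
We have $x^a\in I(G)^{(s)}$ if and only if $\tau(a)\ge s$. So $R$ is the semigroup ring of the lattice points of the $(n+1)$-dimensional cone
$$\mathcal C=\{(w,\sigma)\mid w\ge0,\ \sigma\ge0,\ w(C)\ge\sigma\text{ for all vertex covers }C\}.$$
Monomial primes of $R$ correspond to faces of $\mathcal C$ \cite[Section 6.1]{BH}. The ideal $\p_Q$ corresponds to the face
$$\Phi_Q=\{(w,\sigma)\in\mathcal C\mid\langle w,u\rangle=\sigma\text{ for all }u\in Q\}.$$
This face projects isomorphically onto the normal cone of $Q$, so it has dimension $n-\dim Q$. It contains $(e_i,0)$ exactly when $u_i$ vanishes on $Q$. This proves the first two assertions.

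A minimal prime of $\m R$ corresponds to a face $\Phi$ containing no $(e_i,0)$. If $\Phi=0$, then $\Phi=\Phi_{P(G)}$. Otherwise take $(w,\sigma)$ in the relative interior of $\Phi$, and $i$ with $w_i>0$. If $\sigma=0$ or $\sigma<\tau(w)$, then $(w-\eta e_i,\sigma)\in\mathcal C$ for small $\eta>0$, which forces $(e_i,0)\in\Phi$. Hence $\sigma=\tau(w)>0$. Comparing the inequalities that are tight at $(w,\sigma)$ with \eqref{eq_face} gives $\Phi=\Phi_{P_w}$. The last assertion now follows from \eqref{eq_HKTT}.
\end{proof}

\subsection{Monadic second-order logic}
Formulas of counting monadic second-order logic are built from equality, incidence, membership and the predicates $|X|\equiv a\pmod b$. One may use Boolean connectives and quantify over vertices, edges, sets of vertices and sets of edges; see \cite{CE}. In \eqref{eq_definable} we put $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$.

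\begin{exm}
The invariant $\bc'(G)$ is the minimum of $|X_2|+|X_3|$ subject to three conditions: $X_1$ induces a maximal bipartite subgraph $H$; the set $X_2$ meets every component of $H$ containing an edge; and $X_3$ is disjoint from $X_1$ and dominates the isolated vertices of $H$. Each condition is monadic second-order, so $\bc'$ is definable.
\end{exm}

A \emph{$p$-boundaried graph} is a graph with $p$ distinguished vertices, numbered $1,\ldots,p$. It is a \emph{piece} if no edge joins two distinguished vertices. The \emph{interior} of a piece consists of its edges and its undistinguished vertices. For a piece $A$ and a $p$-boundaried graph $B$, the graph $A\oplus B$ is obtained from their disjoint union by identifying vertices with the same number.

Fix $p$ and a formula $\theta(X_1,\ldots,X_h)$. Consider pairs $(A,X)$, where $A$ is a piece and $X$ is an $h$-tuple of subsets of its interior. Call $(A,X)$ and $(A',X')$ \emph{equivalent} if, for every $p$-boundaried graph $B$ and every $h$-tuple $Y$ of sets in $B$,
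$$\theta(X\cup Y)\text{ holds in }A\oplus B\iff\theta(X'\cup Y)\text{ holds in }A'\oplus B.$$
The following is Courcelle's recognizability theorem, applied to graphs labeled by the sets $X_i$.

\begin{thm}[{\cite[Theorem 4.4]{Co}; see also \cite[Chapter 5]{CE}}]\label{thm_courcelle}
This equivalence relation has finitely many classes.
\end{thm}

\subsection{The class $\Sigma_2^p$}
A decision problem is in $\Sigma_2^p$ if it has the form ``there is $X$ such that for all $Y$ a polynomial-time test succeeds'', with $X$ and $Y$ of polynomial size. This class contains $\NP$ and $\coNP$. A \emph{$3$-CNF formula} is a conjunction of clauses, each a disjunction of at most three literals.

\begin{thm}[{Stockmeyer \cite{St}, Wrathall \cite{Wr}}]\label{thm_qsat}
The following problem is $\Sigma_2^p$-complete. Given a $3$-CNF formula $\varphi$ and a subset $X$ of its variables, decide whether some assignment of $X$ has no extension satisfying $\varphi$.
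\end{thm}

\section{Stable value of depth for whisker graphs}\label{sec_whisker}

For a graph $H$, let $\lambda(H)$ be the least dimension of a positive face of $\STAB(H)$.

\begin{prop}\label{prop_whisker}
If $H$ has no isolated vertices, then $\ld(W(H))=\lambda(H)$.
\end{prop}
\begin{proof}
The minimal vertex covers of $W(H)$ are the sets $(V(H)\setminus A)\cup\{\bar v\mid v\in A\}$ with $A$ independent in $H$, and they all have the same size. Hence $\beta\mapsto(1-\beta,\beta)$ maps $\STAB(H)$ isomorphically onto a face $P_0$ of $P(W(H))$, and $P(W(H))$ is the sum of $P_0$ and the nonnegative orthant.

If all coordinates of $\beta\in\STAB(H)$ are positive, then they are all less than $1$, since every vertex has a neighbor. So positive faces of $\STAB(H)$ map to positive faces, and Lemma \ref{lem_polyhedral} gives $\ld(W(H))\le\lambda(H)$.

Conversely, let $Q=P_w$ be a positive face of $P(W(H))$. Then $Q=Q_0+\cone\{e_j\mid w_j=0\}$, where $Q_0$ is the image of a face $F$ of $\STAB(H)$. Let $B$ be the set of $v\in V(H)$ whose coordinate vanishes on $F$. For $v\in B$, the coordinate $\bar v$ vanishes on $Q_0$ but not on $Q$, so $e_{\bar v}$ is parallel to $Q$. Therefore $\dim Q\ge\dim F+|B|$. On the other hand, applying Lemma \ref{lem_step} at most $|B|$ times, to the functions $-\beta_v$ with $v\in B$, enlarges $F$ to a positive face of dimension at most $\dim F+|B|$. Thus $\dim Q\ge\lambda(H)$.
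\end{proof}

It is convenient to regard a convex combination of vertices of $\STAB(H)$ as a random independent set $A$, with \emph{marginals} $\beta_v=\Pr[v\in A]$. If the marginals on a clique sum to $1$, then almost surely $A$ contains exactly one vertex of that clique.

\begin{defn}
A \emph{covering triple} of $H$ consists of three independent sets $A_0,A_1,A_2$ with union $V(H)$. Its \emph{barycenter} is $\beta=\frac13(\chi_{A_0}+\chi_{A_1}+\chi_{A_2})$. The triple is \emph{rigid} if every random independent set with marginals $\beta$ is almost surely one of $A_0,A_1,A_2$.
\end{defn}

\begin{lem}\label{lem_rigid}
If $H$ contains a triangle, then $\lambda(H)\ge2$, with equality if and only if $H$ has a rigid covering triple.
\end{lem}
\begin{proof}
The vertices of the smallest face containing a point $\beta$ are those that occur in some convex representation of $\beta$. So a covering triple is rigid exactly when its convex hull is a face. Such a face is positive and has dimension at most $2$.

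Now let $F$ be a positive face with $\dim F\le2$, and choose $\dim F+1$ vertices $\chi_{A_j}$ spanning its affine hull. The sets $A_j$ cover $V(H)$, and each contains at most one vertex of a fixed triangle. Hence there are three of them, and they partition the triangle. Any vertex of $F$ is an affine combination $\sum c_j\chi_{A_j}$, and its coordinates on the triangle are the $c_j$. So each $c_j$ is $0$ or $1$, and the vertex is one of the $\chi_{A_j}$. Thus $\dim F=2$ and the triple is rigid.
\end{proof}

The next lemma turns the difference between $2$ and $3$ into an arbitrarily large one. Fix an edge $e$ lying in a triangle of $H$, and let $H^{[M]}$ be obtained from $M$ disjoint copies of $H$ by identifying the copies of $e$.

\begin{lem}\label{lem_glue}
If $\lambda(H)=2$, then $\lambda(H^{[M]})=2$. If $\lambda(H)\ge3$, then $\lambda(H^{[M]})\ge M+2$.
\end{lem}
\begin{proof}
Let $A_0,A_1,A_2$ be a rigid covering triple of $H$. These sets partition the triangle containing $e$, so their intersections with $e$ are distinct. Taking $A_j$ in every copy gives a covering triple of $H^{[M]}$. A random independent set with the same marginals restricts on each copy to some $A_j$, and $j$ is determined by the intersection with $e$. So the new triple is rigid.

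Suppose that $\lambda(H)\ge3$, and let $\beta$ be a relative interior point of a positive face $F$ of $\STAB(H^{[M]})$. The restriction of $\beta$ to the $i$-th copy lies in the relative interior of a positive face $F_i$ of $\STAB(H)$, and $\dim F_i\ge3$. Consider the tuples $(\delta_1,\ldots,\delta_M)$ of vectors, with $\delta_i$ parallel to $F_i$, that agree in the two coordinates of $e$. They form a space of dimension at least $3M-2(M-1)=M+2$. Each tuple glues to a vector $\delta$, and $\beta\pm\eta\delta\in\STAB(H^{[M]})$ for small $\eta$ by Theorem \ref{thm_chvatal}. Hence $\delta$ is parallel to $F$, and $\dim F\ge M+2$.
\end{proof}

If $H$ is connected and $3$-colorable, then so is the Cohen--Macaulay graph $W(H^{[M]})$.

We now associate a graph to a Boolean formula. A \emph{labeling} of a directed graph $D$ is a map $g\colon V(D)\to\ZZ_3$ such that
$$g(v')-g(v)\in\{0,1\}\quad\text{for every arc }v\to v'.$$
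Constant maps are labelings, and adding a constant to a labeling gives a labeling. Labelings are the homomorphisms to the reflexive directed triangle, whose surjective version was shown to be $\NP$-complete by Larose, Martin and Paulusma \cite{LMP}. We need an explicit encoding, which we give in full.

Let $\varphi$ be a $3$-CNF formula in a given set of variables, some of which may be unused. Treat the constant $0$ as a literal and use it to pad short clauses. Write $\NAE$ for the condition that three truth values are not all equal. Following a standard reduction, replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the two conditions
$$\NAE(\ell_1,\ell_2,f),\qquad\NAE(\neg f,\ell_3,0),$$
where $f$ is a new auxiliary variable. These hold for some value of $f$ exactly when the clause is true. The directed graph $D(\varphi)$ has the following vertices and arcs.
\begin{itemize}
\item A directed triangle $b_0\to b_1\to b_2\to b_0$, with indices read modulo $3$.
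\item For each variable $t$, including the auxiliary ones, vertices $t_0,\ldots,t_4$ with arcs $b_j\to t_j\to b_{j+1}$ for $0\le j\le4$ and $t_{j+1}\to t_j$ for $0\le j\le3$. We name some of the vertices by literals:
$$[t,0]=t_0,\quad[t,1]=t_4,\quad[\neg t,0]=t_3,\quad[\neg t,1]=t_1,\quad[0,i]=b_i.$$
\item For each condition $\NAE(\ell,\ell',\ell'')$, a vertex $c$ with arcs $[\ell,0]\to c$, $[\ell',1]\to c$ and $c\to[\ell'',0]$.
\end{itemize}

\begin{lem}\label{lem_labeling}
Let $g$ be a nonconstant labeling of $D(\varphi)$ and put $\rho=g(b_0)$. Then there is an assignment $\sigma$ satisfying $\varphi$ such that
$$g([\ell,i])=\rho+i+\sigma(\ell)\qquad\text{for all literals }\ell\text{ and }i=0,1.$$
Every $\rho\in\ZZ_3$ and every satisfying assignment of $\varphi$ arise in this way. The value of an unused variable can be changed by relabeling only its own five vertices.
\end{lem}
We call $\rho$ the \emph{rotation} and $\sigma$ the \emph{assignment} of $g$.
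\begin{proof}
Let $g$ be any labeling. After adding a constant we may assume $g(b_0)=0$. The three differences along the triangle lie in $\{0,1\}$ and sum to $0$ modulo $3$, so they are all $0$ or all $1$.

In the first case $g(b_i)=0$ for all $i$. A vertex with an in-neighbor and an out-neighbor of label $0$ has its label in $\{0,1\}\cap\{0,2\}=\{0\}$. This applies first to the vertices $t_j$ and then to the vertices $c$, so $g$ is constant.

In the second case $g(b_i)=i$. The arcs $b_j\to t_j\to b_{j+1}$ say that $g(t_j)=j+\epsilon_j$ with $\epsilon_j\in\{0,1\}$. The arc $t_{j+1}\to t_j$ says that $\epsilon_j-\epsilon_{j+1}-1\in\{0,1\}$ modulo $3$, that is, $\epsilon_j\ne\epsilon_{j+1}$. So the labels of $t_0,\ldots,t_4$ amount to a free choice of $\sigma(t)=\epsilon_0$, and $g([\ell,i])=i+\sigma(\ell)$. The three arcs at a vertex $c$ forbid the labels
$$\sigma(\ell)+2,\qquad\sigma(\ell'),\qquad\sigma(\ell'')+1.$$
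These are distinct modulo $3$ exactly when $\sigma(\ell)=\sigma(\ell')=\sigma(\ell'')$. Hence $c$ can be labeled if and only if its condition holds. All assertions follow.
\end{proof}

Let $H(\varphi)$ be the graph on $V(D(\varphi))\times\ZZ_3$ with the following edges. The three vertices $(v,0),(v,1),(v,2)$ over each $v$ form a triangle $T_v$. For each arc $v\to v'$ and each $i$, the vertex $(v,i)$ is adjacent to $(v',i+2)$. The independent sets that meet every $T_v$ are precisely the sets
$$A_g=\{(v,g(v))\mid v\in V(D(\varphi))\},\qquad g\text{ a labeling}.$$
The graph $H(\varphi)$ is connected, and the three constant labelings give a $3$-coloring. When forming $H^{[M]}$ from a graph containing $H(\varphi)$, we always use the edge $e=\{(b_0,0),(b_0,1)\}$.

Call a random labeling $g$ \emph{balanced} if each $g(v)$ is uniformly distributed on $\ZZ_3$. The random independent sets of $H(\varphi)$ with all marginals $\frac13$ are the sets $A_g$ with $g$ balanced.

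\begin{lem}\label{lem_flow}
If $g$ is balanced and $v\to v'$ is an arc, then the probability $p_i=\Pr[g(v)=i,\ g(v')=i+1]$ does not depend on $i$.
\end{lem}
\begin{proof}
We have $\Pr[g(v')=i]=\Pr[g(v)=i]-p_i+p_{i-1}$.
\end{proof}

\section{Stable value of depth and definable invariants}\label{sec_definable}

In this section we prove Theorem \ref{thm_definable}. The idea is that definable invariants carry only $O(\log k)$ bits of information across a bounded set of vertices in a graph of size $O(k)$, whereas the stable value of depth can compare two $k$-bit numbers across such a set. The first half is a standard consequence of Theorem \ref{thm_courcelle}; compare \cite{ALS,KM}.

\begin{lem}\label{lem_replace}
Fix $p$ and definable invariants $\iota_1,\ldots,\iota_q$. There is a constant $C$ such that, for every $N\ge2$, the $p$-boundaried pieces with at most $N$ vertices and edges in total fall into at most $N^C$ classes with the following property. If $A$ and $A'$ are in the same class, then $\iota_j(A\oplus B)=\iota_j(A'\oplus B)$ for all $j$ and all $p$-boundaried graphs $B$.
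\end{lem}
\begin{proof}
By intersecting classes and changing signs, it suffices to treat one invariant $\iota$, given by a minimum in \eqref{eq_definable}. Let $\Gamma_1,\ldots,\Gamma_r$ be the equivalence classes in Theorem \ref{thm_courcelle}, and put
$$a_i(A)=\min\Big\{\sum_jc_j|X_j|\ :\ (A,X)\in\Gamma_i\Big\}.$$
Every tuple of sets in $A\oplus B$ is uniquely a union $X\cup Y$ with $X$ in the interior of $A$ and $Y$ in $B$. Whether it satisfies $\theta$ depends only on $(B,Y)$ and on the class of $(A,X)$. Hence $\iota(A\oplus B)$ depends on $A$ only through $(a_1(A),\ldots,a_r(A))$. Each entry of this vector takes at most $(N+1)^h+1$ values, and $r$ and $h$ do not depend on $N$.
\end{proof}

Let $k\ge1$ and $U\subseteq\{1,\ldots,k\}$. On Boolean variables $x_i,z_i$ $(0\le i\le k)$ and $y_i$ $(1\le i\le k)$, impose $x_0=1$, $z_0=0$ and, for $1\le i\le k$,
\begin{equation}\label{eq_chain}
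x_{i-1}=x_i+y_i\ \text{ as integers},\qquad
z_i=\begin{cases}z_{i-1}\vee y_i&\text{if }i\in U,\\ z_{i-1}&\text{if }i\notin U.\end{cases}
\end{equation}
Each condition involves at most three variables, so it is a conjunction of at most eight clauses. In a solution exactly one of $y_1,\ldots,y_k,x_k$ equals $1$. Each of these $k+1$ choices determines a solution, and $z_k=\sum_{i\in U}y_i$.

Given a second subset $U'$, impose the corresponding conditions on new variables $x_i',y_i',z_i'$. Let $\varphi$ be the conjunction of all these clauses, regarded as a formula with additional unused variables $m$, $m_i$ and $m_i'$ $(1\le i\le k)$. We call the triples
$$(m_i;x_i,y_i),\qquad(m_i';x_i',y_i'),\qquad(m;z_k,z_k')$$
\emph{links}. A labeling of $D(\varphi)$ is \emph{admissible} if it is constant, or if its rotation $\rho$ and assignment $\sigma$ satisfy, for every link $(\mu;t,t')$,
\begin{equation}\label{eq_link}
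\sigma(\mu)=\sigma(t)\ \text{ if }\rho=0,\qquad\sigma(\mu)=\sigma(t')\ \text{ if }\rho=1.
\end{equation}

Admissibility can be enforced by edges. For distinct variables $t,t'$ and $a\in\ZZ_3$, consider an edge joining $([t,0],a)$ to $([t',1],a+2)$. It is not contained in $A_g$ if $g$ is constant. If $g$ is nonconstant, Lemma \ref{lem_labeling} shows that it is contained in $A_g$ exactly when $\rho=a$, $\sigma(t)=0$ and $\sigma(t')=1$. So each requirement in \eqref{eq_link} is enforced by two such edges. Let $H(U,U')$ be $H(\varphi)$ together with these edges. It is connected and $3$-colorable, and its independent sets meeting every $T_v$ are the sets $A_g$ with $g$ admissible.

\begin{prop}\label{prop_compare}
We have $\lambda(H(U,U'))=2$ if $U\ne U'$, and $\lambda(H(U,U'))\ge3$ if $U=U'$.
\end{prop}
\begin{proof}
Every covering triple partitions each $T_v$, so all coordinates of its barycenter are $\frac13$. The constant labelings form one such triple, so this is the only triple that can be rigid. By Lemma \ref{lem_rigid}, $\lambda(H(U,U'))=2$ if and only if every balanced random admissible labeling is almost surely constant.

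Suppose that $g$ is balanced, admissible, and nonconstant with positive probability. Let $E_a$ be the event that $g$ is nonconstant with rotation $a$. Lemma \ref{lem_flow}, applied to the arcs $b_0\to b_1$ and $b_0\to t_0$, shows that neither $\Pr[E_a]$ nor $\Pr[E_a\text{ and }\sigma(t)=1]$ depends on $a$. Hence for each variable $t$ the number
$$\pi(t)=\Pr[\sigma(t)=1\mid E_a]$$
is well defined and independent of $a$. By \eqref{eq_link}, $\pi(t)=\pi(\mu)=\pi(t')$ for every link $(\mu;t,t')$. In particular $\pi(x_i)=\pi(y_i)$. Since $\pi(x_0)=1$ and $\pi(x_{i-1})=\pi(x_i)+\pi(y_i)$, we obtain $\pi(y_i)=2^{-i}$. The same holds for the primed variables. Therefore
$$\sum_{i\in U}2^{-i}=\pi(z_k)=\pi(z_k')=\sum_{i\in U'}2^{-i},$$
and $U=U'$.

Conversely, let $U=U'$. Choose a random solution of \eqref{eq_chain} in which $y_i=1$ with probability $2^{-i}$ and $x_k=1$ with probability $2^{-k}$, and give the primed variables the same values. Then $x_i=1$ with probability $2^{-i}$. So for every link $(\mu;t,t')$ the values of $t$ and $t'$ have the same distribution.

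By Lemma \ref{lem_labeling}, each solution gives a labeling $g_0$ of rotation $0$ on all vertices other than those of the unused variables. Fix one such labeling for each solution. Choose $\rho\in\ZZ_3$ uniformly and independently of the solution. For each link $(\mu;t,t')$, give $\mu$ the value of $t'$ if $\rho=1$ and the value of $t$ otherwise, and extend $g_0$ accordingly. Then $g=g_0+\rho$ is nonconstant and admissible. For each single vertex $v$, the distribution of $g_0(v)$ conditional on $\rho$ is the same for all three values of $\rho$. So $g(v)$ is uniform, and $g$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_definable}]
Add the number of vertices, which is definable, to the list $\iota_1,\ldots,\iota_q$. Put
$$G_M(U,U')=W\big(H(U,U')^{[M]}\big).$$
These graphs are connected, $3$-colorable and Cohen--Macaulay.

\medskip
\noindent\textbf{Step 1.} \emph{The pathwidth is bounded.} For $1\le i\le k$, form a bag from the vertices lying over the following vertices of $D(\varphi)$: the $b_j$; the vertices of $m$ and of all variables with index $i-1$ or $i$; and the auxiliary and condition vertices belonging to step $i$ of \eqref{eq_chain} in either chain. The initial conditions count as part of step $1$. Add the leaves attached to these vertices. The bags have bounded size and form a path decomposition of $W(H(U,U'))$. The edge $e$ and its leaves lie in every bag, so we can concatenate $M$ copies of this decomposition.

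\medskip
\noindent\textbf{Step 2.} \emph{Two interchangeable pieces.} In $W(H(U,U'))$, distinguish the $24$ vertices lying over $b_0,b_1,b_2$ and over the five vertices of $m$. Consider the vertices belonging to the first chain, that is, to the variables $x_i,y_i,z_i,m_i$ and to the auxiliary variables and conditions of their clauses, together with their leaves. All their other neighbors are distinguished. So these vertices, the edges at them and the distinguished vertices form a piece $A_U$. It does not depend on $U'$, and it has $O(k)$ vertices and edges. The rest of the graph does not depend on $U$.

There are $2^k$ choices of $U$, but Lemma \ref{lem_replace} allows only $k^{O(1)}$ classes. Hence for large $k$ there are $U\ne U'$ such that $A_U$ and $A_{U'}$ lie in the same class. Fix such $k$, $U$ and $U'$.

\medskip
\noindent\textbf{Step 3.} \emph{The two graphs.} For $M\ge1$, let $G=G_M(U,U')$ and $G'=G_M(U',U')$. We pass from $G$ to $G'$ by replacing the $M$ copies of $A_U$ with $A_{U'}$, one at a time. No replacement changes any $\iota_j$. In particular $G$ and $G'$ have the same number $n$ of vertices, and $M\le n\le2M|V(H(U',U'))|$. Proposition \ref{prop_compare}, Lemma \ref{lem_glue} and Proposition \ref{prop_whisker} give
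$$\ld(G)=2,\qquad\ld(G')\ge M+2>\frac{n}{2|V(H(U',U'))|}.$$
Since $M$ is arbitrary, the theorem follows.
\end{proof}

\section{Complexity of the stable value of depth}\label{sec_complexity}

Let $\varphi$ be a $3$-CNF formula and $X$ a subset of its variables. Let $H(\varphi,X)$ be obtained from $H(\varphi)$ by adding two adjacent vertices $p_t,q_t$ for each $t\in X$, where
$$p_t\text{ is also adjacent to }(b_0,0),(t_0,0),\qquad q_t\text{ is also adjacent to }(b_1,2),(t_0,2).$$
A covering triple can use $p_t$ twice or $q_t$ twice, and this choice will play the role of the existential quantifier.

\begin{prop}\label{prop_qsat}
The graph $H(\varphi,X)$ is connected and $3$-colorable. It satisfies $\lambda(H(\varphi,X))=2$ if some assignment of $X$ has no extension satisfying $\varphi$, and $\lambda(H(\varphi,X))\ge3$ otherwise.
\end{prop}
\begin{proof}
Connectedness is clear. Let $\xi$ be an assignment of $X$. Say that a labeling $g$ \emph{obeys} $\xi$ if, for all $t\in X$,
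$$g(t_0)=g(b_0)\ \text{ when }\xi(t)=0,\qquad g(t_0)=g(b_1)\ \text{ when }\xi(t)=1.$$
Constant labelings obey every $\xi$. By Lemma \ref{lem_labeling}, a nonconstant labeling obeying $\xi$ exists if and only if $\xi$ has a satisfying extension.

If $g$ obeys $\xi$, enlarge $A_g$ to a set $A_g^\xi$ by adding one vertex for each $t\in X$:
\begin{itemize}
\item if $\xi(t)=0$, add $q_t$ when $g(t_0)=0$, and $p_t$ otherwise;
\item if $\xi(t)=1$, add $p_t$ when $g(t_0)=2$, and $q_t$ otherwise.
\end{itemize}
This set is independent. In the two ``otherwise'' cases this is immediate from obedience. If $g(t_0)=g(b_0)=0$, then $g(b_1)\ne2$, so $q_t$ may be added. If $g(t_0)=g(b_1)=2$, then $g(b_0)\ne0$, so $p_t$ may be added.

The sets $A_g^\xi,A_{g+1}^\xi,A_{g+2}^\xi$ form a covering triple, so the graph is $3$-colorable. The barycenter $\beta^\xi$ of this triple does not depend on $g$. It equals $\frac13$ on $H(\varphi)$. On $(p_t,q_t)$ it equals $(\frac23,\frac13)$ if $\xi(t)=0$, and $(\frac13,\frac23)$ if $\xi(t)=1$. By Lemma \ref{lem_rigid}, it remains to prove two claims.

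\medskip
\noindent\textbf{Claim 1.} \emph{If $\xi$ has no satisfying extension, then the triple formed by the sets $A_g^\xi$ with $g$ constant is rigid.}

Let $A$ be a random independent set with marginals $\beta^\xi$. The following statements hold almost surely. The restriction of $A$ to $H(\varphi)$ is $A_g$ for a balanced random labeling $g$, and $A$ contains exactly one of $p_t,q_t$.

If $\xi(t)=0$, the marginals sum to $1$ on every edge at $p_t$. Thus
$$p_t\notin A\iff g(b_0)=0\iff g(t_0)=0.$$
So $\Pr[g(b_0)=0,\ g(t_0)=1]=0$, and Lemma \ref{lem_flow} for the arc $b_0\to t_0$ gives $g(t_0)=g(b_0)$. If $\xi(t)=1$, then in the same way
$$q_t\notin A\iff g(t_0)=2\iff g(b_1)=2,$$
and Lemma \ref{lem_flow} for the arc $t_0\to b_1$ gives $g(t_0)=g(b_1)$. Hence $g$ obeys $\xi$ and $A=A_g^\xi$. As $\xi$ has no satisfying extension, $g$ is constant.

\medskip
\noindent\textbf{Claim 2.} \emph{If every assignment of $X$ has a satisfying extension, then no covering triple is rigid.}

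Let $\beta$ be the barycenter of a covering triple. It equals $\frac13$ on $H(\varphi)$. Its coordinates at $p_t$ and $q_t$ are positive multiples of $\frac13$ with sum at most $1$. So $\beta\le\beta^\xi$ coordinatewise for some $\xi$. Let $g$ be a nonconstant labeling obeying $\xi$. The constant labelings and the labelings $g,g+1,g+2$ give two triples with barycenter $\beta^\xi$. Deleting suitable vertices $p_t,q_t$ from their members gives two triples of independent sets with barycenter $\beta$. These six sets have distinct restrictions to $H(\varphi)$, so they cannot all belong to the given triple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_complexity}]
We treat membership in $\Sigma_2^p$, hardness, and part (1) in turn.

\medskip
\noindent\textbf{Step 1.} \emph{The condition $\ld(G)\le d$ is in $\Sigma_2^p$.} Each facet of $P(G)$ has an integer inner normal whose entries are, up to sign, minors of a matrix with entries $0,\pm1$. They are therefore at most $n!$. Each nonempty face is an intersection of at most $n$ facets, and equals $P_w$ for the sum $w$ of their normals. So it is enough to consider integer vectors $w\ge0$ with entries at most $n\cdot n!$.

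By Lemma \ref{lem_polyhedral}, $\ld(G)\le d$ if and only if there are such a vector $w$ and vertex covers $C_0,\ldots,C_r$ of equal weight, with $r\le n$, satisfying the following two conditions.
\begin{itemize}
\item The affine space $L=\aff\{\chi_{C_j}\}+\operatorname{span}\{e_i\mid w_i=0\}$ has dimension at most $d$ and lies in no coordinate hyperplane.
\item For every vertex cover $C$, either $w(C)>w(C_0)$, or $w(C)=w(C_0)$ and $\chi_C\in L$.
\end{itemize}
Indeed, by \eqref{eq_face} the second condition says that $w(C_0)=\tau(w)$ and $L=\aff P_w$. For given $w$, $C_j$ and $C$, all tests take polynomial time.

\medskip
\noindent\textbf{Step 2.} \emph{Hardness in {\rm(2)} and {\rm(3)}.} Given an instance $(\varphi,X)$ of the problem in Theorem \ref{thm_qsat}, put $H=H(\varphi,X)$ and $G=W(H^{[M]})$. This graph is connected, $3$-colorable and Cohen--Macaulay. By Proposition \ref{prop_qsat}, Lemma \ref{lem_glue} and Proposition \ref{prop_whisker}, $\ld(G)=2$ if the answer is yes, and $\ld(G)\ge M+2$ if it is no.

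For (2), take $M=d-1$. For (3), fix a large integer $a\ge1/\varepsilon$ and take $M=(2|V(H)|)^a$. Then $M\le n\le M^{1+1/a}$, so $M\ge n^{1-\varepsilon}$, and the construction takes polynomial time.

\medskip
\noindent\textbf{Step 3.} \emph{Proof of {\rm(1)}.} By \cite[Theorem 2.4]{HLT}, in the form given in \cite[Section 1]{MTV}, $\ld(G)=1$ if and only if $\bc(G)=1$. Equivalently, $G$ has a connected induced bipartite subgraph that dominates $G$. This condition is in $\NP$.

Given a $3$-CNF formula, take a vertex $r$ with a leaf $\bar r$, a triangle $\{r,t,\neg t\}$ for each variable $t$, and for each clause a vertex adjacent to its literals. If the formula is satisfiable, then $r$ and the true literals induce a dominating star. Conversely, let $K$ be a connected maximal induced bipartite subgraph. Every vertex of the graph has a neighbor in $K$. Applied to $\bar r$, this gives $r\in K$, so $K$ contains no pair $t,\neg t$. Applied to the clause vertices, it shows that $K$ contains a literal of every clause. So the formula is satisfiable.
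\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_formula}]
We may decrease $\varepsilon$ and assume that it is rational and less than $1$. Apply the reduction for Theorem \ref{thm_complexity}(3) with $\varepsilon/2$, choosing $a$ so large that always $n^{\varepsilon/2}>2$. Then $f(G)\le2n^{1-\varepsilon}$ when $\ld(G)=2$, and $f(G)>2n^{1-\varepsilon}$ when $\ld(G)\ge n^{1-\varepsilon/2}$. So the condition $f(G)\le2n^{1-\varepsilon}$ is $\Sigma_2^p$-hard. It is in $\NP$ if $f$ is a minimum and in $\coNP$ if $f$ is a maximum. Since $\Sigma_2^p$ contains both classes, either case gives $\NP=\coNP$.
\end{proof}

\begin{rem}
The conditions $\bc(G)\le d$ and $\bc'(G)\le d$ are clearly in $\NP$, and $\bc'(G)=1$ is equivalent to $\bc(G)=1$. By Step 3, both are $\NP$-complete, already for $d=1$.
\end{rem}

\section{An upper bound and stabilization of depth}\label{sec_positive}

In this section we prove Theorem \ref{thm_positive}. For part (2) we use the associated primes of the first nonvanishing local cohomology module of the symbolic Rees algebra. This is the method of Wang, Lu and Wang \cite{WLW}, who prove a general criterion of this kind. The input specific to graphs is the following lemma.

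\begin{lem}\label{lem_tight}
Let $Q$ be a positive face of $P(G)$ of least dimension. Then there is an edge $\{i,j\}$ of $G$ such that $u_i+u_j=1$ for all $u\in Q$.
\end{lem}
\begin{proof}
Write $Q=P_w$ and $Z=\{i\mid w_i=0\}$. Every facet of $Q$ lies in a coordinate hyperplane, so $Q=\aff(Q)\cap\RR^n_{\ge0}$. By \eqref{eq_face}, it follows that $Q=Q'\times\RR^Z_{\ge0}$ for a polytope $Q'$. In particular, the vertices of $Q$ are minimal vertex covers disjoint from $Z$.

Suppose that $Q'$ is a point. By positivity, the only vertex of $Q$ is the cover $V(G)\setminus Z$. But for any $v\notin Z$ the cover $V(G)\setminus\{v\}$ has smaller weight, a contradiction.

So $Q'$ has a facet, and this facet is given by $u_i=0$ for some $i\notin Z$. Choose a vertex $\chi_C$ of $Q$ with $i\in C$. As $C$ is minimal, $i$ has a neighbor $j\notin C$. Every cover avoiding $i$ contains $j$. Hence $j\notin Z$, and $1-u_j$ vanishes on the facet. Thus $1-u_j$ is a constant multiple of $u_i$ on $Q'$. Evaluating at $\chi_C$ shows that the constant is $1$.
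\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_positive}]
(1) Let $H$ be a maximal induced bipartite subgraph of $G$, with $c$, $Z$ and $b$ as in the introduction. Put
$$w=\sum_{\{i,j\}\in E(H)}(e_i+e_j)+\sum_{i\in Z}e_i+\frac1{n+1}\sum_{i\notin V(H)}e_i.$$
A cover has weight less than $|E(H)|+1$ exactly when it avoids $Z$ and meets each of the $c$ nontrivial components of $H$ in one side of its bipartition. By maximality, every vertex outside $H$ has neighbors on both sides of some component, so it belongs to every such cover. Hence $P_w$ is a $c$-dimensional cube, and the coordinates vanishing on it are those in $Z$.

Let $F$ be any bounded face, and let $v$ be a vertex with a neighbor $i$ such that $u_i=0$ on $F$. Then $u_v=1$ on $F$. By Lemma \ref{lem_step}, there is a face $F'\supset F$ of dimension $\dim F+1$ containing a point $u$ with $u_v<1$. At this point the coordinates of all neighbors of $v$ are positive. Moreover $F'$ is bounded. Otherwise $F'$ is parallel to some $e_j$, which is not parallel to $F$ by \eqref{eq_face}, and so $\aff F'=\aff F+\RR e_j$. This is impossible, since $u$ differs from every point of $\aff F$ in both coordinates $v$ and $i$.

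Starting from the cube, apply this step as needed to each of $b$ vertices dominating $Z$. We obtain a positive face of dimension at most $c+b$, and Lemma \ref{lem_polyhedral} gives $\ld(G)\le c+b$.

(2) We may assume that $\k$ is infinite. The ring $R$ is a normal affine semigroup ring, hence Cohen--Macaulay \cite[Theorem 6.3.5]{BH}. By Lemma \ref{lem_polyhedral}, $\m R$ has height, and thus grade, $\gamma=\ld(G)+1$. The associated primes of
$$H^\gamma_{\m R}(R)=\bigoplus_{s\ge0}H^\gamma_\m(I(G)^{(s)})$$
are the primes $\p\supseteq\m R$ with $\depth R_\p=\gamma$. These are the primes $\p_Q$ with $Q$ positive of least dimension. By Lemma \ref{lem_tight}, each of them omits $x_ix_jT$ for some edge $\{i,j\}$. So a general linear combination of the elements $x_ix_jT$ is a nonzerodivisor on this module. It gives an injection
$$H^\gamma_\m(I(G)^{(s)})\hookrightarrow H^\gamma_\m(I(G)^{(s+1)}).$$
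By \eqref{eq_HKTT}, for $s\ge1$ we have $\depth S/I(G)^{(s)}=\ld(G)$ if and only if $H^\gamma_\m(I(G)^{(s)})\ne0$. This proves (2).
\end{proof}

\begin{rem}
Theorems \ref{thm_definable} and \ref{thm_complexity} concern formulas valid on a class containing our examples. They do not exclude combinatorial formulas for other classes. We do not know whether Theorem \ref{thm_definable} remains true for perfect graphs or for planar graphs.
\end{rem}

\end{document}
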